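\documentclass[pra,twocolumn,amsmath,amssymb]{revtex4}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\ket}[1]{\vert #1 \rangle}
\newcommand{\bra}[1]{\langle #1 \vert}
\newcommand{\proj}[1]{\ket{#1}\bra{#1}}
\DeclareMathOperator{\arccosh}{arccosh}
\DeclareMathOperator{\sech}{sech}
\newcommand{\Real}{\mathrm{Re}\,}
\newcommand{\Imag}{\mathrm{Im}\,}
\newenvironment{pf}{\par\noindent\emph{Proof.}\ }{\hfill$\square$\par\medskip}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{The exchange rate between Hamiltonian oracle time and quantum queries}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In quantum search, one Grover iteration does the work of two units of time of the Hamiltonian oracle. We show that this rate holds for all algorithms, in both directions. Any Hamiltonian algorithm of oracle time $T$ can be implemented with error $\epsilon$ by a circuit making $T/2+O(T^{1/3}L^{2/3}+L)$ queries, where $L=\ln(1/\epsilon)$. For $1\ll L\ll T$, the optimal worst-case count is $T/2+(\frac12+o(1))(3L)^{2/3}(T/2)^{1/3}$. Conversely, any circuit with $n$ queries can be run exactly in oracle time $2n+O(n^{1/3})$ instead of $\pi n$, and the order of this correction is optimal. As consequences, we obtain the sharp query complexity of time-dependent Hamiltonian simulation and the asymptotic Hamiltonian time of parity and of oracle interrogation.
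\end{abstract}

\maketitle

\section{Introduction}

A quantum algorithm may consult its oracle through separate unitary calls, as in Grover's search \cite{grover}, or through a term of its Hamiltonian, as in the analog \cite{fg} and adiabatic \cite{dmv,rc02} searches. Roland and Cerf \cite{rc03} turned these two Hamiltonian searches into circuits with $O(\sqrt N/\epsilon)$ and $O(\sqrt N/\epsilon^3)$ queries. They also observed that a Grover iteration matches an analog evolution of duration $2$, although reproducing a single query takes a time $\pi$. Mochon \cite{mochon} then asked whether the two models always agree up to a constant factor, and how large this factor can be.

The first question is well understood. Conversions of arbitrary Hamiltonian algorithms into circuits were given in \cite{cgmsy,lmrss,bccks}. The best general bound, $O(T+L/\ln(e+L/T))$ queries for time $T$ and error $e^{-L}$, comes from the time-dependent simulation algorithm of Chen, Gao, Wang and Zhou \cite{cgwz}. It has since been achieved with few gates \cite{cgj}, and by the free-reflection signal processing of Gao and Ji \cite{gaoji}. These bounds leave the constant factor open. For time-independent block-encoded Hamiltonians, the leading constant is known from quantum signal processing \cite{lc,bmpw}. For sums of such Hamiltonians, Low \cite{low} obtains a leading factor $1+\delta$, with a normalization $1+\delta$ and an additive cost $O(L/\delta^2)$. In the opposite direction, we know of no general conversion that spends less than $\pi$ per query.

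The purpose of this paper is to determine the constant. We first convert any Hamiltonian algorithm into a circuit with asymptotically one query for every two units of time, and we find the optimal correction to this count. We then convert any circuit, without error, into a Hamiltonian algorithm at the same rate. Fractional queries therefore save a factor $\pi/2$ on every long computation, and asymptotically no more. Throughout, we count only the use of the oracle, not the other gates.

\section{Discrete and Hamiltonian oracles}\label{model}

An oracle is an unknown reflection $O=O^\dagger=O^{-1}$ on a finite-dimensional space. The standard example is $O_f\ket{x,y}=\ket{x,y\oplus f(x)}$, with $f:\{0,\dots,N-1\}\to\{0,1\}$. When its target qubit is $\ket{-}$, it acts as $U_f\ket{x}=(-1)^{f(x)}\ket{x}$. When the target is $\ket{+}$, it does nothing. We allow controlled queries for every oracle, so that $O$ may be replaced by $O\oplus I$. We call an operator \emph{known} if it does not depend on $O$.

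The Hamiltonian oracle is
\beq
H_O=\tfrac12(I+O),\qquad e^{-i\pi H_O}=-O.
\eeq
For the search problem, this gives $H_f=(I+U_f)/2$. We also write $H_0=I-\proj{s}$, where $\ket{s}$ is the uniform superposition. These are the Hamiltonians of \cite{rc03}.

Consider an evolution under $D(t)+\lambda(t)H_O$, with $D(t)$ known. Its \emph{oracle time} is $T=\int|\lambda(t)|dt$. Let us go to the interaction picture of the known part and measure time by $\frac12\int|\lambda|$. The evolution becomes
\begin{align}
U&=V\,\mathcal T\exp\Big(-i\int_0^\tau X(t)\,dt\Big),\qquad \tau=\frac T2,\label{alg}\\
X(t)&=R(t)^\dagger\,[O\otimes Z(t)]\,R(t).\label{X}
\end{align}
Here $V$ and $R(t)$ are known unitaries, and $Z(t)$ is a known reflection on a finite workspace.

We take Eqs.~(\ref{alg}) and (\ref{X}), with $R$ and $Z$ measurable, as the definition of a Hamiltonian algorithm. This covers arbitrarily strong driving and instantaneous gates. Adding a known integrable term to $X(t)$ does not enlarge the class. The choice $Z=I$ is the model of \cite{fg,cgmsy}, while a general $Z$ lets the algorithm control the sign of the oracle, as in \cite{mochon}. All our results hold in both models.

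A circuit $C$ \emph{implements $U$ with error $\epsilon$} if, for every oracle,
\beq
\big\|\bra{0}C\ket{0}-U\big\|\le\epsilon,
\eeq
where $\ket0$ is the state of the ancillas and $\|\cdot\|$ is the operator norm. The full output vector is then within $\sqrt{2\epsilon}$ of the ideal one. Once the ancillas are discarded, the probability of any event changes by at most $2\epsilon$.

Our bounds involve the function
\begin{align}
E(n,\tau)&=n\arccosh\frac n\tau-\sqrt{n^2-\tau^2}\nonumber\\
&=\int_\tau^n\arccosh\frac y\tau\,dy\qquad(n\ge\tau>0).\label{E}
\end{align}
If $\cosh\beta=n/\tau$, then $E=n(\beta-\tanh\beta)$.

\section{Circuit implementation of a Hamiltonian algorithm}

Let us start with a finite sequence of pulses,
\beq\label{pulses}
W=e^{-i\delta_MX_M}\cdots e^{-i\delta_1X_1},\qquad\sum_j\delta_j=\tau,
\eeq
where $\delta_j\ge0$ and the $X_j$ are arbitrary reflections. Instead of implementing the pulses one by one, we approximate their product by a single polynomial in the noncommuting $X_j$, and then realize this polynomial as a circuit.

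The first step uses a generating function of Cayley type, related to the transducers of \cite{bjy,cgwz,low}. We evaluate it at a well-chosen point inside the unit disk, and truncate it with weights that go back to Babenko \cite{babenko}.

\begin{lemma}\label{approx}
For every integer $n>\tau$, there is a polynomial $p$ of degree at most $n-1$, with scalar coefficients depending only on $n$ and the $\delta_j$, such that $\|W-p(X)\|\le e^{-E(n,\tau)}$ for all reflections $X_1,\dots,X_M$.
\end{lemma}

\begin{pf}
Let $W(\rho)$ be the product (\ref{pulses}) with every $\delta_j$ replaced by $\rho\delta_j$. It is an entire function of $\rho$ and satisfies $\|W(\rho)\|\le e^{\tau|\Imag\rho|}$. Its coefficient of $\rho^k$ is a polynomial of degree at most $k$ in the $X_j$. For $|z|<1$, define
\beq
S(z)=\exp\Big(-n\frac{1-z^2}{1+z^2}\Big)\,W\Big(\frac n\tau\,\frac{2z}{1+z^2}\Big).
\eeq
The two numbers
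\beq
\frac{1-z^2\pm2iz}{1+z^2}=\frac{1\pm iz}{1\mp iz}
\eeq
have positive real parts, so that
\beq\label{cayley}
\Big|\Imag\frac{2z}{1+z^2}\Big|\le\Real\frac{1-z^2}{1+z^2}.
\eeq
Hence $\|S(z)\|\le1$ in the disk. Moreover, in the expansion $S(z)=\sum_kS_kz^k$, each $S_k$ is a polynomial of degree at most $k$ in the $X_j$.

Let $\cosh\beta=n/\tau$ with $\beta>0$, and $r=e^{-\beta}$. Then $W=e^{n\tanh\beta}S(r)$. We choose
\beq
p=e^{n\tanh\beta}\sum_{k=0}^{n-1}(r^k-r^{2n-k})S_k,
\eeq
which gives
\beq\label{rem}
W-p=e^{-E(n,\tau)}\sum_{k\ge0}r^{|k-n|}S_k.
\eeq
The Poisson kernel $P_r(\theta)=\sum_{j\in\mathbb Z}r^{|j|}e^{ij\theta}$ is positive and has mean $1$. For $0<\varrho<1$,
\beq
\sum_{k\ge0}r^{|k-n|}\varrho^kS_k=\int_0^{2\pi}\!P_r(\theta)e^{-in\theta}S(\varrho e^{i\theta})\frac{d\theta}{2\pi}
\eeq
thus has norm at most $1$. Letting $\varrho\to1$, the same holds for the sum in Eq.~(\ref{rem}).
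\end{pf}

For the second step, the circuit is given access to
\beq\label{select}
\sum_{j=0}^M\proj{j}\otimes X_j,\qquad X_0=I.
\eeq
Gao and Ji \cite{gaoji} showed that a contractive polynomial of degree $d$ can be realized with $2d$ such calls. They complete it to an isometry by a sum of squares, and then remove one degree at a time. We follow their scheme, but first give all words the same parity. Each degree then costs a single call, and the total drops to $d+1$. The sum-of-squares step is a known noncommutative Fej\'er--Riesz theorem (see \cite{mccullough} and Theorem~4.1 of \cite{gaoji}), whose short proof we include.

\begin{lemma}\label{synth}
Let $p$ be a polynomial of degree at most $n-1$ such that $\|p(X)\|\le1$ for all reflections $X_1,\dots,X_M$ on all finite-dimensional spaces. Then there is a circuit $C$, with $n$ calls to the operator (\ref{select}), such that $\bra0C\ket0=p(X)$.
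\end{lemma}

\begin{pf}
We work with formal letters $x_0,\dots,x_M$, subject only to $x_j^\dagger=x_j$ and $x_j^2=1$. The words without equal adjacent letters form a basis, and $|w|$ denotes the length of such a word.

\emph{Parity.} Write $p=p'+p''$, where the words of $p'$ have the parity of $n-1$ and those of $p''$ have the parity of $n$. In particular, $\deg p''\le n-2$. Define
\beq
q=\frac12\begin{pmatrix}1&x_0\end{pmatrix}
\begin{pmatrix}p''&p'\\p'&p''\end{pmatrix}
\begin{pmatrix}1\\x_0\end{pmatrix}.
\eeq
All words of $q$ have length at most $n$ and the parity of $n$. Setting $x_0=I$ gives back $p$. The middle matrix is unitarily equivalent to $p(X)\oplus(-1)^np(-X)$. Hence $\|q(X)\|\le1$ for all reflections $X_0,\dots,X_M$.

\emph{Completion.} Let $\Sigma$ be the cone of the sums $\sum_kr_k^\dagger r_k$ with $\deg r_k\le n$. It is the linear image of the positive semidefinite matrices indexed by the words of length at most $n$. The coefficient of the empty word is the trace of the matrix, so $\Sigma$ is closed.

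Suppose that $1-q^\dagger q\notin\Sigma$. There is then a Hermitian linear functional $\omega$, nonnegative on $\Sigma$, with $\omega(q^\dagger q)>\omega(1)$. Give the polynomials of degree at most $n$ the inner product $\omega(r^\dagger r')$, and take the quotient by the null vectors. On the span of the classes $[w]$ with $|w|\le n$ and $|x_jw|\le n$, left multiplication by $x_j$ is a well-defined isometric involution. We extend it by the identity on the orthogonal complement, and obtain a reflection $X_j$. By induction on the length, $w(X)[1]=[w]$ for $|w|\le n$. Thus
\beq
\|q(X)[1]\|^2=\omega(q^\dagger q)>\omega(1)=\|[1]\|^2,
\eeq
which contradicts $\|q(X)\|\le1$.

We therefore have $1=q^\dagger q+\sum_kr_k^\dagger r_k$. Averaging this identity with its image under $x_j\mapsto-x_j$ splits each $r_k$ into its even and odd parts. A part whose parity differs from that of $n$ has degree at most $n-1$, and we multiply it on the left by $x_0$. Collecting $q$ and all these polynomials in a column gives
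\beq
Y=\sum_wv_w\otimes w,\qquad Y^\dagger Y=1,
\eeq
where the $v_w$ are vectors. The first entry of $Y$ is $q$, and only the lengths $n,n-2,\dots$ occur.

\emph{Factorization.} Let $u$ and $w$ be words of length $n$ with different first letters. Then $u^\dagger w$ has length $2n$, and its coefficient in $Y^\dagger Y$ is $v_u^\dagger v_w$. This coefficient must vanish. We may thus choose mutually orthogonal projectors $P_j$, summing to $I$, such that $P_jv_w=v_w$ whenever $w$ has length $n$ and starts with $x_j$.

The operator $G_n=\sum_jP_j\otimes x_j$ is a reflection. It shortens all the words of length $n$ in $Y$, and the other words have length at most $n-2$. So $G_nY$ is an isometric column in which only the lengths $n-1,n-3,\dots$ occur. By induction,
\beq
Y=G_n\cdots G_1v
\eeq
for a constant unit vector $v$.

The circuit prepares an ancilla in the state $v$. It applies each $G_k$ by computing the label $j$ of the projector into an index register, calling the operator (\ref{select}), and erasing the label. The component of the output along the first basis vector of the ancilla is $q(X)=p(X)$.
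\end{pf}

\begin{theorem}\label{upper}
For every integer $n>\tau$, any Hamiltonian algorithm of oracle time $T=2\tau$ is implemented with error at most $2e^{-E(n,\tau)}$ by a circuit with $n$ queries.
\end{theorem}

\begin{pf}
The distance between two propagators is at most the time integral of the distance between their Hamiltonians. Approximating $R(t)$ and $Z(t)$ in $L^1$ by step functions, we may therefore replace $V^\dagger U$ by a product $W$ of the form (\ref{pulses}). The error of this replacement is uniform in $O$ and as small as we wish.

Let $\eta=e^{-E(n,\tau)}$, and let $p$ be given by Lemma~\ref{approx}. Since $W$ is unitary for all reflections, $p/(1+\eta)$ satisfies the hypothesis of Lemma~\ref{synth}. Its distance to $W$ is at most $2\eta/(1+\eta)$. This is strictly less than $2\eta$, which leaves room for the discretization error.

Finally, the operator (\ref{select}) costs one query, whatever the value of $M$. Conditionally on $j\ge1$, we apply $R_j$, then $O\otimes Z_j$, and then $R_j^\dagger$.
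\end{pf}

\section{Optimal number of queries}

We now show that the exponent $E$ cannot be improved, even for the two search Hamiltonians. The argument combines the polynomial method \cite{bbcmw} with the Jacobi--Anger expansion that underlies \cite{lc}.

We need one classical estimate on Bessel functions. For integers $k\ge\tau>0$,
\beq\label{bessel}
J_k(\tau)\ge c\,\frac{e^{-E(k,\tau)}}{(k^{4/3}+k^2-\tau^2)^{1/4}},
\eeq
where, here and below, $c$ denotes a positive absolute constant that may change from line to line. Indeed, Olver's expansion \cite{olver} states that, uniformly for $0<z\le1$,
\beq
J_k(kz)=\Big(\frac{4\zeta}{1-z^2}\Big)^{1/4}\frac{\mathrm{Ai}(k^{2/3}\zeta)}{k^{1/3}}\,[1+O(1/k)],
\eeq
with $\frac23k\zeta^{3/2}=E(k,kz)$. For large $k$, Eq.~(\ref{bessel}) follows because $\mathrm{Ai}(y)\ge c(1+y)^{-1/4}e^{-2y^{3/2}/3}$ for $y\ge0$ and $(1-z^2)/\zeta$ is bounded. For each of the remaining $k$, the function $J_k(kz)e^{E(k,kz)}$ is positive and continuous on $(0,1]$, with a positive limit at $0$.

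\begin{theorem}\label{lower}
Let $n+1\ge\tau>0$ and $E_1=E(n+1,\tau)$. For $N$ and $\Lambda$ large enough, any circuit with $n$ queries that implements the evolution under $\Lambda H_0+H_f$ during a time $T=2\tau$, for all $f$, has error at least
\beq
c\,e^{-E_1}/\sqrt{1+E_1}.
\eeq
\end{theorem}

\begin{pf}
The state $\ket s$ is the nondegenerate ground state of $H_0$. By first-order perturbation theory, as $\Lambda\to\infty$,
\beq
\bra se^{-i(\Lambda H_0+H_f)T}\ket s\to e^{-i\tau}e^{-i\tau\bra sU_f\ket s}.
\eeq
The corresponding amplitude of the circuit is a polynomial of degree at most $n$ in the signs $(-1)^{f(x)}$. Draw these signs independently with mean $-\sin\theta$. Then $\bra sU_f\ket s$ has mean $-\sin\theta$ and variance at most $1/N$. After averaging, a circuit with error $\epsilon$ yields a trigonometric polynomial of degree at most $n$ that is uniformly within $\epsilon+o(1)$ of
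\beq
e^{i\tau\sin\theta}=\sum_kJ_k(\tau)e^{ik\theta}.
\eeq
The term $o(1)$ can be made arbitrarily small by the choice of $N$ and then of $\Lambda$.

Let $n_1=n+1$, and let $d\ge1$ be an integer. The Fej\'er kernel $\sum_{|j|<d}(1-|j|/d)e^{ij\theta}$ is nonnegative with mean $1$, and its coefficients sum to $d$. We shift its frequencies to the range $n_1\le k\le n_1+2d-2$, where the polynomial has none, and test the difference against it. This gives
\beq\label{fejer}
\epsilon+o(1)\ge d\min_{n_1\le k\le n_1+2d-2}J_k(\tau).
\eeq

Let $\cosh\beta=n_1/\tau$. If $\beta\ge1$, we take $d=1$. Since $E_1\ge n_1(1-\tanh1)$, Eq.~(\ref{bessel}) gives the claim.

If $\beta<1$, we put $b=\beta+n_1^{-1/3}$ and $d=\lceil1/b\rceil$. In the range of Eq.~(\ref{fejer}), we have $k-n_1\le2/b\le2n_1b^2$, so that $k-\tau=O(n_1b^2)$ and $\arccosh(k/\tau)=O(b)$. It follows that
\beq
E(k,\tau)\le E_1+O(1),\quad k^{4/3}+k^2-\tau^2=O(n_1^2b^2).
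\eeq
The right-hand side of Eq.~(\ref{fejer}) is thus at least $c\,e^{-E_1}/\sqrt{n_1b^3}$. Finally, $n_1b^3=O(1+n_1\beta^3)=O(1+E_1)$.
\end{pf}

Let $n^*(\tau,\epsilon)$ be the smallest number of queries that suffices to implement, with error $\epsilon$, every Hamiltonian algorithm of oracle time $2\tau$. Let $L=\ln(1/\epsilon)$, and let $\nu(L)>\tau$ be the solution of $E(\nu,\tau)=L$.

\begin{corollary}\label{count}
For $\tau\ge1$ and $\epsilon$ below an absolute constant,
\beq\label{sandwich}
\lfloor\nu(L-\ln L)\rfloor\le n^*\le\lceil\nu(L+\ln2)\rceil.
\eeq
In particular,
\beq\label{theta}
n^*=\tau+\Theta\Big(\tau^{1/3}L^{2/3}+\frac{L}{\ln(e+L/\tau)}\Big).
\eeq
If $L\to\infty$ and $L/\tau\to0$, then
\beq\label{sharp}
n^*=\tau+\big(\tfrac12+o(1)\big)(3L)^{2/3}\tau^{1/3}.
\eeq
If $L/\tau\to\infty$, then $n^*=(1+o(1))L/\ln(L/\tau)$.
\end{corollary}

\begin{pf}
The upper bound is Theorem~\ref{upper}. For the lower bound, Eq.~(\ref{E}) gives $E(\tau+1,\tau)\le\int_0^1\sqrt{2y}\,dy<1$, so that $n_1=\lfloor\nu(L-\ln L)\rfloor$ exceeds $\tau$. By Theorem~\ref{lower}, using $n_1-1$ queries leaves an error of at least $cL\epsilon/\sqrt{1+L}$, which exceeds $\epsilon$ for large $L$.

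The estimates follow by writing $\nu=\tau\cosh\beta$ and $L=\tau(\beta\cosh\beta-\sinh\beta)$. As $\beta\to0$, we have $L\sim\tau\beta^3/3$ and $\nu-\tau\sim\tau\beta^2/2$. As $\beta\to\infty$, we have $L\sim\nu\beta$ and $\beta\sim\ln(L/\tau)$. For intermediate $\beta$, both $L$ and $\nu-\tau$ are of order $\tau$.
\end{pf}

\section{Hamiltonian implementation of a circuit}

Let us turn to the opposite conversion. Running the queries one after the other takes $\tau=\pi/2$ for each of them. To do better, we spread the computation over many consecutive queries by means of a clock, in the spirit of Feynman \cite{feynman}. The amplitude crosses each query during a long time $w$, but successive crossings are delayed only by $\Delta\approx1$. We prescribe the Gram matrix of the clock states and deduce the driving from it, as in \cite{bss,mochon}. This makes the conversion exact.

The crossing is described by the profile
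\beq
g(t)=A\sin^\ell(\kappa t)\quad(0\le t\le w),\qquad\kappa=\pi/w,
\eeq
where $\ell$ is a large integer, $g=0$ outside $[0,w]$, and $A$ is such that $\int g=1$. Let $F(t)=\int_{-\infty}^tg$. On $(0,w)$, define $\sigma$, $\gamma$ and the positive functions $a$, $b$ by
\begin{align}
\sigma&=\sinh\gamma=\frac{\dot g}{2g}=\frac{\ell\kappa}2\cot\kappa t,\\
a^2&=\tfrac12ge^{\gamma},\qquad b^2=\tfrac12ge^{-\gamma}.
\end{align}
We set $a=b=0$ elsewhere. These two functions are continuous and satisfy
\beq\label{ab}
2ab=g,\qquad\frac d{dt}(ab)=a^2-b^2.
\eeq
The next lemma will guarantee that all populations of the clock are nonnegative.

\begin{lemma}\label{profile}
There are absolute constants $\ell$, $C$ and $w_0$ such that the following holds for $w\ge w_0$ and $\Delta=1+C/w^2$. If $-\Delta<t_1<w$ and $t_2=t_1+\Delta$, then
\beq\label{room}
F(t_2)-F(t_1)>a(t_1)^2+b(t_2)^2.
\eeq
\end{lemma}

\begin{pf}
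We will fix $\ell\ge512$, then $C$, and then $w_0$ so large that $\Delta\le2$ and $\kappa\ell\le0.4$. The reflection $t\mapsto w-t$ exchanges $a$ and $b$, so we may assume that $t_1+t_2\le w$. Note that $\ln g$ is concave on $(0,w)$, with
\beq\label{riccati}
\dot\sigma=-\frac{\ell\kappa^2}2-\frac{2\sigma^2}\ell.
\eeq

\emph{Case 1: $t_1>0$ and $\sigma(t_1)\le16$.} We have $|\sigma|\le\sigma(t_1)$ on $[t_1,t_2]$. The mean $\bar\sigma=\sinh\bar\gamma$ of $\sigma$ on this interval lies in $[0,16]$. Let $\mu=\sigma(t_1)-\sigma(t_2)\le32$. From Eq.~(\ref{riccati}) and $\sigma(t_1)\le\bar\sigma+\mu$, we get $\mu\le\ell\kappa^2+8(\bar\sigma^2+\mu^2)/\ell$. Since $8\mu/\ell\le1/2$,
\beq\label{mu}
\mu\le2\ell\kappa^2+16\bar\sigma^2/\ell.
\eeq

Put $\bar g=\sqrt{g(t_1)g(t_2)}$, so that $g(t_1)=\bar ge^{-\bar\sigma\Delta}$ and $g(t_2)=\bar ge^{\bar\sigma\Delta}$. The concavity of $\ln g$ and the bounds $|\gamma(t_i)-\bar\gamma|\le\mu$ give
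\begin{align}
F(t_2)-F(t_1)&\ge\bar g\,\sinh(\bar\sigma\Delta)/\bar\sigma,\\
a(t_1)^2+b(t_2)^2&\le\bar g\,e^\mu\cosh(\bar\sigma\Delta-\bar\gamma).
\end{align}
Here and below, expressions at $\bar\sigma=0$ are understood as limits. The ratio of the second bound to the first is $e^\mu h(\Delta)$, where
\beq
h(y)=\bar\sigma\cosh\bar\gamma\,\coth(\bar\sigma y)-\bar\sigma^2.
\eeq
This function equals $1$ at $y_0=\bar\gamma/\bar\sigma$. Uniformly for $0\le\bar\sigma\le16$, we have $1-y_0\ge c\bar\sigma^2$, and
\beq
h'(y)=-\frac{\bar\sigma^2\cosh\bar\gamma}{\sinh^2(\bar\sigma y)}\le-c\qquad(0<y\le2).
\eeq
Hence $h(\Delta)\le\exp[-c_0(\Delta-1+\bar\sigma^2)]$ for an absolute constant $c_0>0$. We fix $\ell\ge16/c_0$ and $C=3\pi^2\ell/c_0$. Equation~(\ref{mu}) then gives $e^\mu h(\Delta)\le e^{-\ell\kappa^2}<1$.

\emph{Case 2: $t_1\le0$ or $\sigma(t_1)>16$.} Since $\sigma(t)\le\ell/(2t)$, we have $t_1<\ell/32$. Thus $0<t_2\le\ell/32+2$ and $\cos\kappa t_2\ge0.9$, so that
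\beq
\sigma_2:=\sigma(t_2)\ge\frac{0.9\,\ell}{2t_2}\ge8.
\eeq
By the concavity of the sine, $g(t)\ge g(t_2)(t/t_2)^\ell$ on $[0,t_2]$. Therefore
\beq
F(t_2)\ge\frac{t_2\,g(t_2)}{\ell+1}\ge0.44\,\frac{g(t_2)}{\sigma_2}.
\eeq
As $b(t_2)^2\le g(t_2)/(4\sigma_2)$, we obtain
\beq\label{edge}
F(t_2)-b(t_2)^2\ge0.19\,g(t_2)/\sigma_2.
\eeq
This proves the claim if $t_1\le0$.

If $t_1>0$, we have $F\le g/(2\sigma)$ and $a^2\le g(\sigma+\frac12)$ at $t_1$. Hence $F(t_1)+a(t_1)^2\le\dot g(t_1)$. Moreover, $g(t_1)\le e^{-2\sigma_2}g(t_2)$, and $\dot g$ is proportional to $g^{1-1/\ell}\cos\kappa t$. It follows that
\beq
\dot g(t_1)\le\frac{e^{-\sigma_2}}{0.9}\,\dot g(t_2)\le3\sigma_2e^{-\sigma_2}g(t_2).
\eeq
For $\sigma_2\ge8$, this is less than $0.07\,g(t_2)/\sigma_2$, and Eq.~(\ref{edge}) completes the proof.
\end{pf}

\begin{theorem}\label{converse}
Any circuit with $n$ queries is reproduced exactly by a Hamiltonian algorithm of oracle time $T\le2n+O(n^{1/3})$. The algorithm has $Z=I$, and its clock starts and ends in the state $\ket0$.
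\end{theorem}

\begin{pf}
Up to a known final unitary, the circuit is a product $X_n\cdots X_1$, where each $X_j$ is a known conjugate of the controlled oracle. For an input $\phi_0$, let $\phi_j=-iX_j\phi_{j-1}$. Then $-iX_j\phi_j=-\phi_{j-1}$.

The clock has waiting states $\ket j$ for $0\le j\le n$, and query states $\ket{\bar j}$ for $1\le j\le n$. Let
\beq
H_Q=\sum_{j=1}^n\proj{\bar j}\otimes X_j.
\eeq
Adding the known projector on the waiting states to $H_Q$ gives an operator of the form (\ref{X}) with $Z=I$. Applying known conjugates of $H_Q$ during a time $\tau$ thus costs an oracle time $2\tau$.

For $1\le j\le n$, let $a_j$, $b_j$ and $F_j$ be the functions $a$, $b$ and $F$ evaluated at $t-(j-1)\Delta$. For $j=0$ and $j=n+1$, set $a_j=b_j=0$, with $F_0=1$ and $F_{n+1}=0$. We will make the system follow the path
\begin{align}
\Psi(t)&=\sum_{j=0}^n\xi_j(t)\otimes\phi_j,\\
\xi_j&=b_j\ket{\bar j}+u_j\ket j+a_{j+1}\ket{\overline{j+1}},\\
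u_j^2&=F_j-F_{j+1}-b_j^2-a_{j+1}^2,
\end{align}
for $0\le t\le\tau=(n-1)\Delta+w$.

By Lemma~\ref{profile}, at each time either $u_j^2>0$ or $\xi_j=0$. For $0<j<n$, this is Eq.~(\ref{room}) itself. For $j=0$ and $j=n$, it follows from Eq.~(\ref{room}) together with $0\le F\le1$. The nonzero $\xi_j$ are therefore real and linearly independent. At $t=0$, the only nonzero one is $\xi_0=\ket0$. At $t=\tau$, it is $\xi_n=\ket n$.

The oracle term acts on this path as
\begin{align}
-iH_Q\Psi&=\sum_j\chi_j\otimes\phi_j,\\
\chi_j&=a_j\ket{\bar j}-b_{j+1}\ket{\overline{j+1}}.
\end{align}
Let $\xi$ and $\chi$ be the matrices with columns $\xi_j$ and $\chi_j$. The Gram matrix $\xi^T\xi$ is tridiagonal, with entries $\xi_j^T\xi_j=F_j-F_{j+1}$ and $\xi_{j-1}^T\xi_j=a_jb_j$. The matrix $\xi^T\chi+\chi^T\xi$ is also tridiagonal, and its corresponding entries are $2a_jb_j-2a_{j+1}b_{j+1}$ and $a_j^2-b_j^2$. Equation~(\ref{ab}) thus says that
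\beq\label{gram}
\frac d{dt}(\xi^T\xi)=\xi^T\chi+\chi^T\xi.
\eeq

Let us cut $[0,\tau]$ at the finitely many times where a crossing begins or ends. On each of the resulting open intervals, $\xi$ is smooth and its set of zero columns is fixed. The same columns of $\chi$ vanish, and we discard them for the moment. Put $\eta=\dot\xi-\chi$ and $\tilde\xi=\xi(\xi^T\xi)^{-1}$. By Eq.~(\ref{gram}), $\eta^T\xi$ is antisymmetric. So is the known matrix
\beq
K=\eta\tilde\xi^T-\tilde\xi\eta^T+\tilde\xi\,\eta^T\xi\,\tilde\xi^T,
\eeq
and $K\xi=\eta$. Therefore $\dot\Psi=(K-iH_Q)\Psi$, which is a Schr\"odinger equation with the driving Hamiltonian $iK$ on the clock.

It remains to join the intervals, since $K$ may be unbounded near their ends. On each interval, let $G(t)$ be an orthogonal solution of $\dot G=KG$. The matrix $G^T\xi$ has the bounded derivative $G^T\chi$, so it has limits at both ends. At a cut, the two one-sided limits have the same Gram matrix, because $\xi^T\xi$ is continuous. They differ by an orthogonal matrix, which we absorb in the choice of $G$ on the later interval. In the same way, we arrange that $G^T\xi_0\to\ket0$ as $t\to0$.

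The state $G^T\Psi$ is now continuous on $[0,\tau]$, and evolves under the bounded, piecewise continuous Hamiltonian $G^TH_QG$. It starts from $\ket0\otimes\phi_0$ and ends in a known clock state times $\phi_n=(-i)^nX_n\cdots X_1\phi_0$. A known unitary resets the clock and removes the phase. Choosing $w=w_0n^{1/3}$ gives
\beq
\tau\le n+\frac{Cn}{w^2}+w=n+O(n^{1/3}).
\eeq
\end{pf}

For any query problem, let $Q_\epsilon$ be the number of queries, and $T_\epsilon$ the oracle time, needed to solve it with error probability at most $\epsilon$. Theorems~\ref{upper} and \ref{converse} give the following answer to Mochon's question.

\begin{corollary}\label{equiv}
For every problem, every $\epsilon\ge0$ and every $0<\delta\le1/2$,
\begin{align}
T_\epsilon&\le2Q_\epsilon+O(Q_\epsilon^{1/3}),\\
Q_{\epsilon+\delta}&\le\frac{T_\epsilon}2+O\Big(T_\epsilon^{1/3}\ln^{2/3}\frac1\delta+\ln\frac1\delta\Big),
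\end{align}
with absolute implied constants.
\end{corollary}

\section{Parity and oracle interrogation}

The parity of the $N$ bits $f(x)$ is computed exactly with $\lceil N/2\rceil$ queries \cite{bbcmw,fggs}, hence in oracle time $\pi\lceil N/2\rceil$. Mochon \cite{mochon} proved a lower bound of about $N/e$ in our units, which differ from his by a factor $\pi$. We can now close this gap, and show at the same time that the term $n^{1/3}$ in Theorem~\ref{converse} is necessary.

\begin{theorem}\label{parity}
For the parity of $N$ bits, as $N\to\infty$, we have $T_0=N+\Theta(N^{1/3})$. For any fixed $\epsilon<1/2$, we have $|T_\epsilon-N|=O(N^{1/3})$.
\end{theorem}

\begin{pf}
The upper bounds follow from Theorem~\ref{converse}. For the lower bounds, consider an algorithm of oracle time $T$ and error probability $\epsilon$. Let $\psi$ be its initial state, and $B$ the observable, of norm at most $1$, that gives its mean answer $\pm1$. Let $U(\rho)$ be the evolution (\ref{alg}) with $X$ replaced by $\rho X$. Averaging uniformly over $f$, define
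\beq
v(y)=\mathbb E_f\Big[(-1)^{\sum_xf(x)}\bra\psi U(\bar y/T)^\dagger BU(y/T)\ket\psi\Big].
\eeq
This function is entire and real on the real axis. It satisfies $|v(y)|\le e^{|\Imag y|}$ and $v(T)\ge1-2\epsilon$. The coefficient of $y^k$ in the matrix element has degree at most $k$ in the signs $(-1)^{f(x)}$. Hence $v$ vanishes to order $N$ at the origin.

By Eq.~(\ref{cayley}), the function
\beq
\exp\Big(-N\frac{1-z^2}{1+z^2}\Big)\,v\Big(\frac{2Nz}{1+z^2}\Big)
\eeq
is bounded by $1$ in the unit disk. By the Schwarz lemma, it is even bounded by $|z|^N$. With $z=e^{-\beta}$, this reads
\beq\label{schwarz}
|v(N\sech\beta)|\le e^{-N\Real(\beta-\tanh\beta)}
\eeq
for $\Real\beta>0$, and by continuity also for small imaginary $\beta$. For real $0<y<N$, we get
\beq\label{decay}
|v(y)|\le e^{-E(N,y)}\le e^{-0.9\,(N-y)^{3/2}/\sqrt N}.
\eeq
The last step uses Eq.~(\ref{E}) and $\arccosh(k/y)\ge\sqrt{2(k-y)/N}$ for $y\le k\le N$. Since $v(T)\ge1-2\epsilon$, we conclude that $T\ge N-O(N^{1/3})$.

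Now let $\epsilon=0$. Then $v(T)=1$, so that $T\ge N$ and $v'(T)=0$. Every complex $y$ with $|y-N|\le3N^{1/3}$ is of the form $N\sech\beta$, with $\Real\beta\ge0$ and $|\beta|=O(N^{-1/3})$. By Eq.~(\ref{schwarz}), $v$ is bounded on this disk by an absolute constant. Cauchy's estimate then gives $|v''(y)|\le C_1N^{-2/3}$ for $|y-N|\le N^{1/3}$, with $C_1$ absolute.

Suppose that $T\le N+hN^{1/3}$ with $0<h\le1$. At $y=N-hN^{1/3}$, Taylor's formula around $T$ and Eq.~(\ref{decay}) give
\beq
1-2C_1h^2\le v(y)\le e^{-0.9h^{3/2}}.
\eeq
This fails when $h$ is a small enough absolute constant.
\end{pf}

Learning all $N$ bits with bounded error takes $N/2+O(\sqrt N)$ queries \cite{vandam}, and is at least as hard as computing their parity. The oracle time of this interrogation problem is therefore $N+O(\sqrt N)$, and at least $N-O(N^{1/3})$.

\section{Quantum search and time-dependent simulation}

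Let us come back to the two algorithms of \cite{rc03}. The analog search applies $H_0+H_f$ during a time $\frac\pi2\sqrt N$. By Theorem~\ref{upper}, its evolution is implemented with
\beq
\frac\pi4\sqrt N+O(N^{1/6}L^{2/3}+L)
\eeq
queries, which is Grover's count to leading order.

The local adiabatic search applies $(1-s)H_0+sH_f$ during a time $T^\text{ad}\approx\frac\pi{2\epsilon}\sqrt N$. Its schedule satisfies $s(T^\text{ad}-t)=1-s(t)$, so its oracle time is $T^\text{ad}/2$. An implementation error $\epsilon^2/2$ adds at most $\epsilon$ to the error on the final state. As $N\to\infty$, the circuit thus needs
\beq
(1+o(1))\frac{\pi}{8\epsilon}\sqrt N
\eeq
queries, instead of $2\sqrt N/\epsilon^3$. Digitized adiabatic evolution has also been analyzed in \cite{dyc,acb,cr}, where the aim is to reach the final ground state. The circuits above reproduce the whole unitary, for every $f$.

Theorem~\ref{upper} also covers the simulation problem of \cite{cgwz,cgj,gaoji}. There, the oracle is $O=\sum_k\proj k\otimes O_k$, where the reflection $O_k$ encodes the Hamiltonian on the $k$th interval of a time grid, $H_k=\alpha_k\bra0O_k\ket0$. Let $Y=2\proj0-I$ act on the encoding ancilla. The operator $\frac12(O_k+YO_kY)$ preserves the ancilla state $\ket0$, and acts there as $H_k/\alpha_k$.

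Alternating ever more rapidly between $O$ and $YOY$, with the time register set to $k$, we approach the evolution under the sampled Hamiltonian uniformly in $O$. Each of these approximations is a Hamiltonian algorithm with $\tau=\int\alpha(t)dt$. The sampled evolution is therefore implemented with error $2e^{-E(n,\tau)}$ using $n$ queries, however fine the grid.

The instance in Theorem~\ref{lower} is the time-independent encoding $\bra sU_f\ket s$, so the lower bound applies as well. Corollary~\ref{count} thus holds for time-dependent simulation. In the regime of Eq.~(\ref{sharp}), time dependence costs nothing in either the first or the second term of the worst-case query count.

\begin{table*}
\begin{tabular}{|l|c|c|}
\hline
& Earlier bound & This work\\
\hline
Queries for oracle time $2\tau$ & $O\big(\tau+L/\ln(e+L/\tau)\big)$ \cite{cgwz,gaoji} & $\tau+\Theta\big(\tau^{1/3}L^{2/3}+L/\ln(e+L/\tau)\big)$\\
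Oracle time for $n$ queries, no error & $\pi n$ & $2n+\Theta(n^{1/3})$\\
Oracle time of exact parity & between $N/e$ \cite{mochon} and $\pi\lceil N/2\rceil$ & $N+\Theta(N^{1/3})$\\
Queries for the analog search & $2\sqrt N/\epsilon$ \cite{rc03} & $\frac\pi4\sqrt N+O(N^{1/6}L^{2/3}+L)$\\
Queries for the local adiabatic search & $2\sqrt N/\epsilon^3$ \cite{rc03} & $(1+o(1))\frac\pi{8\epsilon}\sqrt N$\\
\hline
\end{tabular}
\caption{Costs of the conversions between the two models, with $L=\ln(1/\epsilon)$. The first two rows refer to the worst case. The last two compare with the original circuits of \cite{rc03}.\label{table}}
\end{table*}

\section{Conclusion}

The correspondence between one query and two units of oracle time, observed by Roland and Cerf for quantum search, holds for every algorithm and in both directions. From Hamiltonians to circuits, we have found the optimal error exponent, and with it the second term of the query count. From circuits to Hamiltonians, the conversion is exact and its overhead has the optimal order $n^{1/3}$. Table~\ref{table} collects these bounds.

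Two questions remain open. The known gates of Lemma~\ref{synth} come from a sum of squares whose size may be exponential in $n$, so we do not improve the gate counts of \cite{cgj,gaoji}. It would be useful to reach the query count (\ref{sharp}) with few gates. We have also made no attempt to optimize the constants in Lemma~\ref{profile}, which are very large, and the best coefficient of $n^{1/3}$ in Theorem~\ref{converse} is not known.

\end{document}
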